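\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{df}{Definition}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\rat}{\mathcal{R}}
\newcommand{\srat}{\mathcal{S}}
\newcommand{\ann}{\mathcal{N}}
\newcommand{\meas}{\mathbf{M}}
\newcommand{\hf}{\mathscr{H}}
\newcommand{\supp}{\textnormal{supp}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\re}{\textnormal{Re}\,}
\newcommand{\im}{\textnormal{Im}\,}

\begin{document}

\title[Uniqueness of Best Uniform Rational Approximants]{Uniqueness of Best Uniform Rational Approximants to Markov Functions on Symmetric Sets of the Complex Plane}
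\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n$ and every $m\geq n-1$, we prove uniqueness of the best complex rational approximant of type $(m,n)$, in a weighted uniform norm on $K$, to functions of the form
\[
f(z)=\int\frac{d\mu(t)}{z-t},
\]
with $\mu$ a positive measure on $(-1,1)$ and $K$ a conjugate-symmetric compact set that avoids the open unit disk. No smoothness is required of $\mu$ or $K$, and no non-real point of the disk can be allowed in $K$. The approximant has real poles and positive residues, it is the only local minimum among real approximants with poles in the disk, and it is obtained by convex programming. When $K$ is the unit circle, this solves the optimal $H^\infty$ model reduction problem for scalar relaxation systems.
\end{abstract}

\maketitle

\section{Introduction}

On a real interval, a continuous real function has exactly one best uniform approximant among real rational functions of a given type, and equioscillation identifies it \cite{Braess}. Both facts are lost in the complex plane. Walsh observed that uniqueness can fail \cite{Walsh}. Saff and Varga showed that it can fail for a real function on an interval once complex coefficients are allowed \cite{SV}, and Gutknecht and Trefethen showed that it can fail on the disk \cite{GT}. One is left with the problem of finding natural classes of functions and sets for which the best approximant is unique and can be computed.

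This problem is also met in System Theory. The uniform norm of a stable transfer function on the imaginary axis is the gain of the system from $L^2$ inputs to $L^2$ outputs. Best uniform rational approximation is therefore the same as optimal $H^\infty$ model reduction, whose solution is listed as an open problem in \cite{AA}. Markov functions correspond here to \emph{relaxation systems} \cite{Willems}, which include RC networks and symmetric discretizations of diffusion equations with collocated input and output. In Numerical Linear Algebra, the same functions are approximated on complex sets in order to evaluate functions of matrices \cite{BBL} and to choose parameters in the ADI iteration \cite{Starke,Wachspress}.

The error is not a convex function of the approximant's coefficients, and the available tools fall into two groups. Those of the first group solve a nearby problem. The Adamjan--Arov--Krein theory finds the best approximant in Hankel norm \cite{AAK,Glover}, and convex relaxations give lower bounds together with suboptimal models \cite{SMD}. Those of the second group test a given candidate. Ruttan proved that a stationary point is globally optimal if a certain Hermitian matrix is positive semidefinite \cite{Ruttan}; see \cite{TI} for related uniqueness conditions, and \cite{ZYYZ} for the link with a dual problem. The test is not always passed by a best approximant, and it is usually checked numerically. For Markov functions much is known about the size of the error and about near-best approximants \cite{Gonchar,Andersson,BPS,LST,BBL}. To our knowledge, uniqueness of the best approximant has remained open for them, on the circle in particular, even in large degree.

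More is known in the $L^2$ norm on the circle, thanks to a method developed in \cite{BSW,BStW01} and extended to complex measures by Baratchart and Yattselev \cite{BY}. There one examines an arbitrary critical point. It is shown to be a strict local minimum as soon as a singular value of an associated Hankel operator, which measures approximation in the next lower degree, is large enough compared with the error. This is the \emph{comparison criterion} of \cite{BY}. An index theorem then leaves room for one critical point only.

The present paper carries this idea over to the uniform norm. We attach a Hankel form to each critical point, we prove a comparison criterion for that form, and we verify the criterion at every real critical point with poles in the disk. As a result, the best approximant to a Markov function is unique in \emph{every} degree, on \emph{every} conjugate-symmetric compact set outside the disk. The corresponding statement in $L^2$ of the circle is false \cite{BStW99}.

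Two things change with respect to \cite{BY}. The first is that the Hankel form now depends on a measure carried by the points of maximal error. This measure is unknown, so asymptotic formulas for interpolants are of no use in checking the criterion. We rely instead on a geometric fact: from outside the unit disk, any two points of $(-1,1)$ are seen under an acute angle. It gives a sign to the Cauchy transform of the unknown measure, and then reduces the criterion to Perron's theorem on positive matrices.

The second is that the criterion, being a symmetric variant of Ruttan's test, certifies global and not merely local optimality. Hence there is no need to count indices. What must be shown instead is that a critical point exists, and we obtain one from a convex program.

Some questions are not treated here. We deal with scalar functions only, so the general problem of \cite{AA} remains open. We also do not classify non-real critical points, although we prove that none of them is a best approximant.

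Section \ref{sec:main} contains the statements. Critical points are studied in Section \ref{sec:points}, and the comparison criterion is proved in Section \ref{sec:criterion}. Section \ref{sec:spectrum} describes the spectrum of the Hankel form. Theorems \ref{thm:main}--\ref{thm:convex} are proved in Section \ref{sec:proof}, and their corollaries and sharpness in Section \ref{sec:cor}.

\section{Notation and Main Results}
\label{sec:main}

We write $\D$ for the open unit disk, $\T$ for its boundary, and $\poly_k$ for the complex polynomials of degree at most $k$, with $\poly_{-1}:=\{0\}$. A polynomial or a rational function is \emph{real} if its coefficients are. For a polynomial $u$ we put $u^*(z):=\overline{u(\bar z)}$. A set is \emph{symmetric} if it is invariant under conjugation. A function $g$ is symmetric if $g(\bar z)=\overline{g(z)}$, and a complex measure $\nu$ is symmetric if $\nu(\{\bar z:z\in S\})=\overline{\nu(S)}$ for all Borel sets $S$. The integral of a symmetric function against a symmetric measure is real.

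Given a compact set $K\subset\C$ and a positive continuous function $w$ on $K$, we set
\[
\|g\|:=\max_K w|g|,\qquad
\rat_{m,n}:=\left\{v/u:~v\in\poly_m,~u\in\poly_n,~u\text{ has no zero on }K\right\}.
\]

\smallskip
\noindent
{\bf Problem 1:} {\it Given a continuous function $f$ on $K$, find $r\in\rat_{m,n}$ such that $\|f-r\|$ equals $E:=\inf\{\|f-\tilde r\|:\tilde r\in\rat_{m,n}\}$.}
\smallskip

A solution is called a \emph{best approximant}. We recall three results for comparison; none is used in the proofs. The first is from \cite{GT}.

\begin{thmA}
Let $K=\overline\D$ and $w\equiv1$. For any $m\geq0$ and $n\geq1$, some function of the disk algebra has more than one best approximant in $\rat_{m,n}$.
\end{thmA}

The other two concern approximation in $L^2(\T)$, by rational functions of degree at most $n$ with poles in $\D$ and vanishing at infinity, of Cauchy transforms
\[
f_\mu(z):=\int\frac{d\mu(t)}{z-t}.
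\]
They come from \cite{BY} and \cite{BStW99} respectively.

\begin{thmB}
Suppose that $\mu$ has a Dini-continuous, zero-free density with respect to the arcsine distribution of a segment in $(-1,1)$, and that the argument of this density has bounded variation. Then the $L^2$ error of approximation to $f_\mu$ has a single critical point once $n$ is large enough.
\end{thmB}

\begin{thmC}
Given $n_0$, one can find a positive measure $\mu$ on a segment in $(-1,1)$, satisfying the Szeg\H{o} condition, for which best $L^2$ approximation to $f_\mu$ is non-unique in all odd degrees up to $n_0$.
\end{thmC}

We shall work with the following measures.

\begin{df}[Class $\meas$]
Let $K\subset\C\setminus\D$ be compact. The class $\meas=\meas(K)$ consists of the non-zero positive Borel measures $\sigma$ on the open interval $(-1,1)$ such that $\int d\sigma(t)/\dist(t,K)<\infty$.
\end{df}

Such a measure is finite, and $f_\sigma$ is continuous on $K$ by dominated convergence. The integral condition restricts a finite measure only when $K$ contains $1$ or $-1$. Up to the end of Section \ref{sec:proof} we assume the following.

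\begin{itemize}
\item[(H1)] $n\geq1$ and $m\geq n-1$. We put $N:=m+n$, so that $2n\leq N+1$.
\item[(H2)] $K\subset\C\setminus\D$ is compact and symmetric, with at least $N+2$ points. The weight $w$ is positive, continuous and symmetric.
\item[(H3)] $f=f_\mu$, where $\mu\in\meas$ is not carried by $n$ points.
\end{itemize}

If $\mu$ were carried by $n$ points, $f$ itself would belong to $\rat_{m,n}$. An affine change of variable replaces $(-1,1)$ by any bounded interval, and $\D$ by the disk having that interval as a diameter. Our main result is:

\begin{thm}
\label{thm:main}
Under {\rm(H1)--(H3)}, Problem 1 has exactly one solution. It has the form
\begin{equation}
\label{eq:form}
r_*(z)=p_0(z)+\sum_{j=1}^n\frac{\rho_j}{z-x_j},
\end{equation}
where $p_0\in\poly_{m-n}$ is real, $\rho_j>0$, and the $x_j$ are distinct real points interior to the convex hull of $\supp(\mu)$.
\end{thm}

A numerical search usually runs over real approximants with poles in $\D$, that is, over
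\[
\srat_{m,n}:=\{p/q:~p\in\poly_m\text{ real},~q\text{ real and monic of degree }n\text{, with all zeros in }\D\}.
\]
Common factors are allowed here. A \emph{local best approximant} in $\srat_{m,n}$ is a local minimum of $r\mapsto\|f-r\|$ on this set, for the topology of the norm $\|\cdot\|$.

For $M\geq-1$, let $\ann_M$ be the set of non-zero, finitely supported, symmetric complex measures $\nu$ on $K$ such that $\int P\,d\nu=0$ for all $P\in\poly_M$. The notation $g\nu\geq0$ means that $g(z)\nu(\{z\})\geq0$ for every $z\in K$.

\begin{df}[Critical Point]
A function $r\in\srat_{m,n}$ is a critical point if, for some representation $r=p/q$ as above, there is $\nu\in\ann_N$ such that
\begin{equation}
\label{eq:crit}
w|f-r|=\|f-r\|\quad\text{on }\supp(\nu),\qquad\text{and}\qquad q^2(f-r)\,\nu\geq0.
\end{equation}
\end{df}

When $p$ and $q$ are coprime, $\poly_N/q^2$ is the tangent space to $\rat_{m,n}$ at $r$, and \eqref{eq:crit} is the dual form of the usual local Kolmogorov condition.

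\begin{thm}
\label{thm:local}
Under {\rm(H1)--(H3)}, the function $r_*$ is the only critical point and the only local best approximant in $\srat_{m,n}$.
\end{thm}

To describe how $r_*$ is computed, let $\mathcal U$ be the set of real symmetric positive semidefinite matrices $U=(U_{jk})_{j,k=0}^n$ with trace 1, and put
\[
A_U(z):=\sum U_{jk}z^{j+k},\qquad B_U(z):=\sum U_{jk}z^j\bar z^k.
\]

\smallskip
\noindent
{\bf Problem 2:} {\it Given $\gamma\geq0$, find $U\in\mathcal U$ and a real $P\in\poly_N$ such that}
\begin{equation}
\label{eq:convex}
w\,|fA_U-P|\leq\gamma B_U\quad\text{on }K.
\end{equation}

Since $A_U$ and $B_U$ are linear in $U$, this is a convex feasibility problem. It is a finite semidefinite program when $K$ is finite. The same is true, by the matrix Fej\'er--Riesz theorem, when $K=\T$, $w\equiv1$ and $f$ is rational.

\begin{thm}
\label{thm:convex}
Under {\rm(H1)--(H3)}, Problem 2 is solvable if and only if $\gamma\geq E$. For $\gamma=E$ its solution is unique, $U$ has rank one, and $P/A_U=r_*$. Moreover,
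\begin{equation}
\label{eq:dual}
E^2=\max_\lambda\ \inf_{u,v}\ \frac{\int w^2|fu-v|^2\,d\lambda}{\int|u|^2\,d\lambda},
\end{equation}
where $\lambda$ ranges over probability measures on $K$, $v$ over $\poly_m$, and $u$ over the members of $\poly_n$ for which the denominator is positive.
\end{thm}

Formula \eqref{eq:dual} says that the dual problem studied in \cite{ZYYZ} has no duality gap for Markov functions. The next statement shows that the disk in (H2) is the right set to exclude.

\begin{prop}
\label{prop:sharp}
For every non-real $z_0\in\D$ there are a positive measure $\mu$ with two atoms in $(-1,1)$ and a symmetric four-point set $K$, with $K\cap\overline\D=\{z_0,\bar z_0\}$, such that $f_\mu$ has at least two best approximants in $\rat_{1,1}$ for $w\equiv1$.
\end{prop}

We close this section with two applications. The transfer function of a scalar relaxation system with finite gain is
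\begin{equation}
\label{eq:relax}
F(s)=d+\int_{(0,\infty)}\frac{t}{s+t}\,d\sigma(t),
\end{equation}
with $d$ real and $\sigma$ a finite positive measure. In finite dimension, these are the functions $d+b^T(sI-A)^{-1}b$ with $A$ real, symmetric and negative definite.

\begin{cor}
\label{cor:relax}
Let $n\geq1$, and let $F$ be as in \eqref{eq:relax} with $\sigma$ not carried by $n$ points. Let $W$ be a positive, even, continuous function on the extended real line. Then exactly one complex rational function $R$ of degree at most $n$ minimizes $\sup_\omega W(\omega)|F(i\omega)-R(i\omega)|$. It is the transfer function of a relaxation system of order $n$, it is the only local minimum among real stable models of order at most $n$, and it is obtained from Problem 2.
\end{cor}

The second application is the minimax problem for ADI parameters with complex spectra \cite{Starke,Wachspress}.

\begin{cor}
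\label{cor:adi}
Let $k\geq2$, and let $\Omega$ be a symmetric compact subset of the sector $\{\xi\neq0:|\arg\xi|\leq\pi/4\}$ with more than $k$ points. Up to order, exactly one choice of $s_1,\ldots,s_k\in\C$ minimizes
\[
\max_{\xi\in\Omega}\ \prod_{j=1}^k\left|\frac{s_j-\xi}{s_j+\xi}\right|.
\]
These parameters are closed under conjugation, have positive real parts, and are obtained from Problem 2.
\end{cor}

\section{Critical Points}
\label{sec:points}

The hypothesis $K\cap\D=\emptyset$ is used mainly through the inequality
\begin{equation}
\label{eq:acute}
\re\frac1{(z-t)(\bar z-s)}>0,\qquad |z|\geq1,\quad s,t\in(-1,1).
\end{equation}
It holds because $\re\big[(z-t)(\bar z-s)\big]\geq|z|^2-|s+t||z|+st$, and the right-hand side is one of the two positive numbers $(|z|\pm s)(|z|\pm t)$.

\subsection{Annihilating Measures}

Let $\nu\in\ann_M$. By Lagrange interpolation, its support has at least $M+2$ points. We put
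\[
h_\nu(t):=\int\frac{d\nu(z)}{z-t},\qquad t\in(-1,1).
\]
This function is real, and it is $\mu$-integrable because it is bounded by a constant times $1/\dist(t,K)$.

If $A\in\poly_{M+1}$, then $(A(z)-A(t))/(z-t)$ is a polynomial in $z$ of degree at most $M$. Consequently
\begin{equation}
\label{eq:repro}
\int\frac{A(z)}{z-t}\,d\nu(z)=A(t)h_\nu(t),\qquad \int fA\,d\nu=\int Ah_\nu\,d\mu.
\end{equation}
For the same reason, if $A\in\poly_{M+1}$ is real, then
\begin{equation}
\label{eq:mult}
fA-f_{A\mu}\quad\text{is a real polynomial in }\poly_M.
\end{equation}
We shall apply \eqref{eq:mult} when $A$ is a non-zero sum of squares of real polynomials from $\poly_n$. Such an $A$ has at most $n$ distinct real zeros, so $A\mu\in\meas$ by (H3).

\subsection{The Sign of the Cauchy Transform}

The following proposition replaces the asymptotic information used in the $L^2$ theory.

\begin{prop}
\label{prop:sign}
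Let $M\geq-1$, $\sigma\in\meas$, and $g=f_\sigma-P$ with $P\in\poly_M$ real.
\begin{itemize}
\item[(i)] The function $g$ has at most $M+1$ zeros on $K$.
\item[(ii)] If $\nu\in\ann_M$ and $g\nu\geq0$, then $h_\nu>0$ on $(-1,1)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Otherwise $g$ vanishes on a finite symmetric set $S\subset K$ with at least $M+2$ points. The polynomial $D(z):=\prod_{\zeta\in S}(z-\zeta)$ is real and has no zero in $(-1,1)$. The divided difference on $S$ annihilates $P$, and therefore
\[
0=\sum_{\zeta\in S}\frac{g(\zeta)}{D'(\zeta)}=-\int\frac{d\sigma(t)}{D(t)}\neq0,
\]
which is absurd.

(ii) Let $S:=\supp(\nu)$ and let $Z$ be the set of zeros of $g$ in $S$. Both sets are symmetric, and $Z$ has at most $M+1$ points by (i). For $z\in S\setminus Z$, the numbers $\omega_z:=\nu(\{z\})/\overline{g(z)}$ are positive and satisfy $\omega_{\bar z}=\omega_z$. Let $V$ be the space of complex functions on $S$ that vanish on $Z$, with the scalar product
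\[
(y,y'):=\sum_{z\in S\setminus Z}\omega_z\,y(z)\overline{y'(z)}.
\]
Then $g\in V$, and $\int y\,d\nu=(y,g)$ for $y\in V$. Put $V_0:=V\cap\poly_M$.

Every function $y$ on $S$ is congruent modulo $\poly_M$ to a unique $\Pi y\in V\ominus V_0$. To obtain it, subtract a polynomial interpolating $y$ on $Z$ and then project orthogonally. The map $\Pi$ is linear and preserves symmetric functions. Since $\nu$ annihilates $\poly_M$, we have $g\perp V_0$, so $\Pi f_\sigma=g$. Let $y_t$ be the image under $\Pi$ of $z\mapsto1/(z-t)$. Then $g=\int y_s\,d\sigma(s)$ on $S$, and
\begin{equation}
\label{eq:kernel}
h_\nu(t)=\int y_t\,d\nu=(y_t,g)=\int(y_t,y_s)\,d\sigma(s).
\end{equation}

We claim that $(y_t,y_s)>0$ for all $s,t\in(-1,1)$. Write $y_t=Q/(z-t)$, where $Q\in\poly_{M+1}$ vanishes on $Z$ and $Q(t)=1$. As $S$ has at least $M+2$ points, $Q$ does not vanish identically on $S\setminus Z$. The function $Q/(z-s)-Q(s)y_s$ lies in $V_0$, so it is orthogonal to $y_t$. This gives
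\[
\overline{Q(s)}\,(y_t,y_s)=\left(\frac Q{z-t},\frac Q{z-s}\right)=\sum_{z\in S\setminus Z}\frac{\omega_z|Q(z)|^2}{(z-t)(\bar z-s)},
\]
and the last sum has positive real part by \eqref{eq:acute}. Thus $(y_t,y_s)$ never vanishes. It is real by symmetry, continuous on the connected set $(-1,1)^2$, and positive for $s=t$. The claim follows, and \eqref{eq:kernel} completes the proof.
\end{proof}

\subsection{Local Best Approximants}

We shall twice need a standard separation argument.

\begin{prop}
\label{prop:sep}
Let $X$ be a convex subset of a finite-dimensional real vector space. Let $x\mapsto g_x$ and $x\mapsto b_x$ be affine maps from $X$ to the symmetric continuous functions on $K$. Suppose that $b_x\geq0$ for all $x$, and that $b_x>0$ on $K$ for some $x$. If no $x\in X$ satisfies $w|g_x|<b_x$ throughout $K$, then there is a non-zero, finitely supported, symmetric measure $\nu$ on $K$ such that
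\[
\int g_x\,d\nu\geq\int b_x\,\frac{d|\nu|}w,\qquad x\in X.
\]
\end{prop}

\begin{proof}
For $z\in K$ and $\theta\in\T$, put $\ell_{z,\theta}(x):=w(z)\re(\theta g_x(z))-b_x(z)$. These affine functions of $x$ form a compact subset of a finite-dimensional space, so their convex hull $L$ is compact. By hypothesis, $\max_{\ell\in L}\ell(x)\geq0$ for every $x\in X$. The minimax theorem for a biaffine function on a product of two convex sets, one of them compact \cite{Sion}, yields a finite convex combination $\sum c_j\ell_{z_j,\theta_j}$ that is non-negative on $X$. Set
\[
\lambda:=\frac12\sum c_j(\delta_{z_j}+\delta_{\bar z_j}),\qquad
\nu:=\frac12\sum c_jw(z_j)(\theta_j\delta_{z_j}+\bar\theta_j\delta_{\bar z_j}).
\]
Then $\int g_x\,d\nu\geq\int b_x\,d\lambda$ for all $x$, and $|\nu|\leq w\lambda$. Choosing $x$ with $b_x>0$ shows that $\nu\neq0$.
\end{proof}

\begin{prop}
\label{prop:local}
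A local best approximant in $\srat_{m,n}$ is a critical point.
\end{prop}

\begin{proof}
Write the approximant in lowest terms as $r=p/q$, with $q$ monic of degree $k\leq n$ and $p\in\poly_{m-n+k}$. Put $M:=m-n+2k$ and $e:=f-r$. Since $2k\leq M+1$, we see from \eqref{eq:mult} that Proposition \ref{prop:sign} applies to $g:=q^2e$ with $\sigma=q^2\mu$. In particular $\|e\|>0$.

The map $(\dot p,\dot q)\mapsto q\dot p-p\dot q$ from $\poly_{m-n+k}\times\poly_{k-1}$ to $\poly_M$ is injective because $p$ and $q$ are coprime. By a dimension count it is onto. Let $X$ be the real vector space of the functions $P/q^2$ with $P\in\poly_M$ real. If $k<n$, we enlarge $X$ by the real multiples of $1/(z-t_*)$, where $t_*\in(-1,1)$ is fixed and $q(t_*)\neq0$.

Each $\xi\in X$ is the derivative at $\epsilon=0$ of a curve
\[
r_\epsilon=\frac{p+\epsilon\dot p}{q+\epsilon\dot q}+\frac{\epsilon c}{z-t_*}\in\srat_{m,n},
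\]
the last term being absent if $k=n$. By convexity of the norm,
\[
\|f-r_\epsilon\|\leq(1-\epsilon)\|e\|+\epsilon\|e-\xi\|+O(\epsilon^2)\qquad\text{as }\epsilon\downarrow0.
\]
Local minimality therefore gives $\|e-\xi\|\geq\|e\|$ for all $\xi\in X$.

Proposition \ref{prop:sep}, with $g_\xi=e-\xi$ and $b_\xi=\|e\|$, now provides a measure $\nu'$ such that $\int(e-\xi)\,d\nu'\geq\|e\|\int d|\nu'|/w$ for all $\xi\in X$. Hence $\nu'$ annihilates $X$, it is supported where $w|e|=\|e\|$, and $e\nu'\geq0$. The measure $\nu:=\nu'/q^2$ then lies in $\ann_M$ and satisfies $g\nu\geq0$. By Proposition \ref{prop:sign}, $h_\nu>0$. If $k<n$, we would get from \eqref{eq:repro} that
\[
0=\int\frac{d\nu'(z)}{z-t_*}=q^2(t_*)h_\nu(t_*)>0.
\]
So $k=n$, $M=N$, and \eqref{eq:crit} holds.
\end{proof}

\section{A Criterion for Best Approximation}
\label{sec:criterion}

In this section $f$ may be any symmetric continuous function on $K$. To $\nu\in\ann_N$ we attach the positive symmetric measure $\lambda_\nu:=|\nu|/w$ and two Hermitian forms on $\poly_n$:
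\[
\hf_\nu(u,u'):=\int f\,u\,(u')^*\,d\nu,\qquad
\langle u,u'\rangle_\nu:=\int u\,\overline{u'}\,d\lambda_\nu.
\]
Both have real symmetric matrices in the monomial basis, and the first matrix is a Hankel matrix. The second form is a scalar product, since $\supp(\nu)$ has more than $n$ points; we denote its norm by $\|\cdot\|_\nu$. Eigenvalues and eigenvectors of $\hf_\nu$ are always understood with respect to this scalar product.

Let $v/u\in\rat_{m,n}$. As $vu^*\in\poly_N$ and $\|u^*\|_\nu=\|u\|_\nu$, the Schwarz inequality gives
\begin{equation}
\label{eq:dvp}
\hf_\nu(u,u)=\int(fu-v)u^*\,d\nu\leq\|f-v/u\|\int|u||u^*|\,d\lambda_\nu\leq\|f-v/u\|\,\|u\|_\nu^2.
\end{equation}
This is a de la Vall\'ee-Poussin principle: the least eigenvalue of $\hf_\nu$ is a lower bound for $E$. In the same way,
\[
\kappa_{n-1}(\nu):=\min_{0\neq u\in\poly_{n-1}}\frac{\hf_\nu(u,u)}{\|u\|_\nu^2}
\]
bounds from below the error of the approximants with at most $n-1$ poles. It takes over the role of the singular value $\sigma_{n-1}$ in \cite[Sec.~4]{BY}.

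Now let $r=p/q$ be a critical point, let $\nu$ be as in \eqref{eq:crit}, and put $\delta:=\|f-r\|$. Condition \eqref{eq:crit} can be rewritten as
\begin{equation}
\label{eq:align}
q(fq-p)\,\nu=\delta|q|^2\lambda_\nu.
\end{equation}
Multiplying by $u/q$ and using that $pu\in\poly_N$, we obtain
\begin{equation}
\label{eq:eigen}
\hf_\nu(u,q)=\int(fq-p)u\,d\nu=\delta\langle u,q\rangle_\nu,\qquad u\in\poly_n.
\end{equation}
Thus the error at a critical point is an eigenvalue of $\hf_\nu$, and the denominator is a corresponding eigenvector.

\begin{thm}[Comparison Criterion]
\label{thm:crit}
Let $r=p/q$ be a critical point and let $\nu$ be as in \eqref{eq:crit}. If
\begin{equation}
\label{eq:compare}
\|f-r\|<\kappa_{n-1}(\nu),
\end{equation}
then $r$ is the unique best approximant to $f$ in $\rat_{m,n}$. Inequality \eqref{eq:compare} holds if and only if $\|f-r\|$ is the least eigenvalue of $\hf_\nu$ and is simple.
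\end{thm}

\begin{proof}
By \eqref{eq:eigen}, $q$ lies in the kernel of the form $\hf_\nu-\delta\langle\cdot,\cdot\rangle_\nu$. Since $\poly_n=\C q\oplus\poly_{n-1}$, inequality \eqref{eq:compare} means that this form is positive semidefinite with kernel $\C q$. This proves the last assertion.

Suppose now that \eqref{eq:compare} holds, and let $v/u\in\rat_{m,n}$ satisfy $\|f-v/u\|\leq\delta$. By \eqref{eq:dvp} we have $\hf_\nu(u,u)\leq\delta\|u\|_\nu^2$. Hence $u$ is a multiple of $q$, and we may assume that $u=q$. At each point of $\supp(\nu)$, the measure $q(fq-v)\nu$ is then bounded in modulus by $\delta|q|^2\lambda_\nu$. These two measures have the same total mass $\hf_\nu(q,q)$, so they coincide. Comparing with \eqref{eq:align}, we find that $v=p$ on $\supp(\nu)$. This set has more than $m$ points, so $v\equiv p$.
\end{proof}

\section{The Spectrum of the Hankel Form}
\label{sec:spectrum}

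We return to $f=f_\mu$. Since $2n\leq N+1$, formula \eqref{eq:repro} shows that
\begin{equation}
\label{eq:hmu}
\hf_\nu(u,u')=\int u\,\overline{u'}\,h_\nu\,d\mu,\qquad u,u'\in\poly_n.
\end{equation}

\begin{prop}
\label{prop:spec}
Let $\nu\in\ann_N$ be such that $h_\nu>0$ on $(-1,1)$.
\begin{itemize}
\item[(i)] The least eigenvalue of $\hf_\nu$ is simple. Its eigenspace is spanned by a real polynomial with $n$ simple real zeros, all interior to the convex hull of $\supp(\mu)$.
\item[(ii)] If a real eigenvector of $\hf_\nu$ has degree $n$ and all its zeros lie in $\D$, then it belongs to the least eigenvalue.
\end{itemize}
\end{prop}

\begin{proof}
The finite positive measure $h_\nu\mu$ on $(-1,1)$ is not carried by $n$ points. It therefore has a Gauss quadrature formula, exact on $\poly_{2n+1}$, with weights $\tau_0,\ldots,\tau_n>0$ and nodes $-1<t_0<\dots<t_n<1$ in the convex hull of $\supp(\mu)$ \cite[Ch.~III]{Szego}. (If the measure has exactly $n+1$ atoms, the formula is the measure itself.) By \eqref{eq:hmu},
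\begin{equation}
\label{eq:gauss}
\hf_\nu(u,u')=\sum_{j=0}^n\tau_j\,u(t_j)\overline{u'(t_j)}.
\end{equation}
In particular, all eigenvalues are positive.

(i) Put $T(z):=\prod_j(z-t_j)$, and take the polynomials $\ell_j:=T/(z-t_j)$ as a basis of $\poly_n$. In this basis, $\hf_\nu$ is diagonal with entries $d_j:=\tau_jT'(t_j)^2>0$. The Gram matrix has entries
\[
G_{jk}:=\langle\ell_j,\ell_k\rangle_\nu=\int\frac{|T(z)|^2}{(z-t_j)(\bar z-t_k)}\,d\lambda_\nu(z),
\]
which are real by symmetry and positive by \eqref{eq:acute}. A polynomial $u=\sum c_j\ell_j$ is an eigenvector of $\hf_\nu$ with eigenvalue $\kappa$ if and only if $(c_j)$ is an eigenvector of the matrix $(G_{jk}/d_j)$ with eigenvalue $1/\kappa$.

By Perron's theorem \cite[Sec.~8.2]{HJ}, the spectral radius of a matrix with positive entries is a simple eigenvalue, it has a positive eigenvector, and no other eigenvalue has one. Here $c_j=u(t_j)/T'(t_j)$, and the numbers $T'(t_j)$ alternate in sign. So the least eigenvalue of $\hf_\nu$ is simple, and a real eigenvector belongs to it if and only if it has a simple zero in each interval $(t_{j-1},t_j)$, $1\leq j\leq n$. This proves (i).

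(ii) Let $q$ be the eigenvector and $\kappa$ its eigenvalue. We must show that the zeros of $q$ strictly interlace the nodes. For every real $u\in\poly_n$, \eqref{eq:gauss} gives
\begin{equation}
\label{eq:test}
\sum_{j=0}^n\tau_j\,u(t_j)q(t_j)=\kappa\int\re\Big(\frac uq\Big)|q|^2\,d\lambda_\nu.
\end{equation}
The support of $\nu$ has at least $N+2\geq3$ points. Hence no real $u\in\poly_n$ can satisfy both
\begin{equation}
\label{eq:bad}
u(t_j)q(t_j)\leq0\ \text{ for all }j,\qquad\text{and}\qquad\re(u/q)>0\ \text{ on }K\setminus\{-1,1\}.
\end{equation}
Below we use that $(z+1)/(z-1)$ and its reciprocal have non-negative real part on $K\setminus\{-1,1\}$.

Suppose first that $q$ is divisible by $(z-\zeta)(z-\zeta')$, where $\zeta,\zeta'$ are either non-real conjugates or real points of a single closed interval $[t_{j-1},t_j]$, possibly equal. Take
\[
u:=\frac{(z^2-1)\,q}{(z-\zeta)(z-\zeta')}.
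\]
The first condition in \eqref{eq:bad} holds because $(t-\zeta)(t-\zeta')\geq0$ at every node. The second holds because
\[
\frac qu=\frac{1-\zeta\zeta'}2+\frac{(1-\zeta)(1-\zeta')}4\,\frac{z+1}{z-1}+\frac{(1+\zeta)(1+\zeta')}4\,\frac{z-1}{z+1},
\]
where the three coefficients are positive as $\zeta,\zeta'\in\D$. So this case cannot occur.

Suppose next that $q$ has a zero $x\in(-1,t_0]$. Then $u:=(z-1)q/(z-x)$ satisfies \eqref{eq:bad}, since $(t_j-1)(t_j-x)\leq0$ and
\[
\frac qu=\frac{1+x}2+\frac{1-x}2\,\frac{z+1}{z-1}.
\]
A zero $x\in[t_n,1)$ is excluded in the same way, with $u:=(z+1)q/(z-x)$.

Thus the $n$ zeros of $q$ lie in $(t_0,t_n)$, and each of the $n$ intervals $[t_{j-1},t_j]$ contains at most one of them, counting multiplicity. A zero located at a node would occupy two of these intervals, which would leave too few for the others. Hence each open interval $(t_{j-1},t_j)$ contains exactly one zero.
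\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:convex}}
\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:local}, and \ref{thm:convex}]
\emph{Step 1: every critical point satisfies the comparison criterion.} Let $r=p/q$ be a critical point and let $\nu$ be as in \eqref{eq:crit}. By \eqref{eq:mult}, the function $q^2(f-r)$ is $f_{q^2\mu}$ minus a real polynomial in $\poly_N$. So $h_\nu>0$ by Proposition \ref{prop:sign}. According to \eqref{eq:eigen}, $q$ is an eigenvector of $\hf_\nu$ with eigenvalue $\|f-r\|$. By Proposition \ref{prop:spec}, this eigenvalue is the least one and is simple. Theorem \ref{thm:crit} now shows that \eqref{eq:compare} holds and that $r$ is the unique best approximant in $\rat_{m,n}$. In particular, there is at most one critical point.

\smallskip
\emph{Step 2: a critical point exists.} Every $U\in\mathcal U$ is a sum of rank-one matrices, so
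\[
A_U=\sum_ku_k^2,\qquad B_U=\sum_k|u_k|^2
\]
for some real $u_k\in\poly_n$, not all zero. By \eqref{eq:mult}, Proposition \ref{prop:sign} applies with $M=N$ to $fA_U-P$, for every real $P\in\poly_N$.

Let $\gamma_*$ be the infimum of the $\gamma$ for which Problem 2 is solvable. It is finite, as one sees by taking $A_U=B_U=1$ and $P=0$. It is attained, because $\mathcal U$ is compact and \eqref{eq:convex} bounds $P$ on $K$, a set with more than $N$ points. It is positive by Proposition \ref{prop:sign}(i).

No pair $(U,P)$ satisfies $w|fA_U-P|<\gamma_*B_U$ throughout $K$, for otherwise $\gamma_*$ could be decreased. Proposition \ref{prop:sep} therefore yields a measure $\nu$ such that
\[
\int(fA_U-P)\,d\nu\geq\gamma_*\int B_U\,d\lambda_\nu
\]
for all $U\in\mathcal U$ and all real $P\in\poly_N$. Letting $P$ vary, we see that $\nu\in\ann_N$. Taking $U$ of rank one, we get
\begin{equation}
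\label{eq:psd}
\hf_\nu(u,u)\geq\gamma_*\|u\|_\nu^2
\end{equation}
for real $u\in\poly_n$. The same then holds for all $u\in\poly_n$, since both forms have real matrices.

Let $(U,P)$ be any solution of Problem 2 with $\gamma=\gamma_*$, and put $g:=fA_U-P$. Then
\[
\gamma_*\sum_k\|u_k\|_\nu^2\leq\sum_k\hf_\nu(u_k,u_k)=\int g\,d\nu\leq\int|g|\,d|\nu|\leq\gamma_*\int B_U\,d\lambda_\nu.
\]
The two ends are equal, so equality holds throughout. This means that
\begin{equation}
\label{eq:slack}
g\nu=\gamma_*B_U\lambda_\nu,
\end{equation}
and that every $u_k$ gives equality in \eqref{eq:psd}. In particular, $\gamma_*$ is the least eigenvalue of $\hf_\nu$, and the $u_k$ lie in its eigenspace.

From \eqref{eq:slack} and Proposition \ref{prop:sign}(ii) we get $h_\nu>0$. By Proposition \ref{prop:spec}(i), all the $u_k$ are multiples of a single monic real polynomial $q$, with simple zeros $x_1,\ldots,x_n$ interior to the convex hull of $\supp(\mu)$. Hence $U$ has rank one. After multiplying $U$ and $P$ by a positive constant, we have $A_U=q^2$, $B_U=|q|^2$, and $g=fq^2-P$.

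It remains to see that $q$ divides $P$. Put $v_j:=q/(z-x_j)$. Using successively that $q$ is an eigenvector, then \eqref{eq:slack}, and then \eqref{eq:repro}, we obtain
\[
\hf_\nu(v_j,q)=\gamma_*\int\frac{|q|^2}{z-x_j}\,d\lambda_\nu=\int\frac{fq^2-P}{z-x_j}\,d\nu=\hf_\nu(v_j,q)-P(x_j)h_\nu(x_j).
\]
As $h_\nu(x_j)>0$, it follows that $P(x_j)=0$ for every $j$. Thus $P=pq$ with $p\in\poly_m$ real. Put $r_*:=p/q\in\srat_{m,n}$. By \eqref{eq:convex} and \eqref{eq:slack}, we have $\|f-r_*\|=\gamma_*$, and \eqref{eq:crit} holds. So $r_*$ is a critical point.

\smallskip
\emph{Step 3: conclusion.} By Step 1, $r_*$ is the unique best approximant and the unique critical point, and $\gamma_*=E$. It is a local best approximant in $\srat_{m,n}$, and by Proposition \ref{prop:local} there is no other. This proves Theorem \ref{thm:local}.

The partial fraction expansion of $r_*$ has the form \eqref{eq:form} with $\rho_j=p(x_j)/q'(x_j)$. Since $r_*v_j^2=pv_j/(z-x_j)$ and $v_j(x_j)=q'(x_j)$, we get from \eqref{eq:repro} that
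\[
\rho_j\,q'(x_j)^2h_\nu(x_j)=\int r_*v_j^2\,d\nu=\hf_\nu(v_j,v_j)-\int(f-r_*)v_j^2\,d\nu\geq\big(\kappa_{n-1}(\nu)-E\big)\|v_j\|_\nu^2.
\]
The right-hand side is positive by \eqref{eq:compare}. Hence $\rho_j>0$, and Theorem \ref{thm:main} is proved.

We have seen that Problem 2 is solvable exactly when $\gamma\geq\gamma_*=E$. The argument of Step 2 applies, with the same $\nu$, to every solution at $\gamma=E$. It shows that $U$ is the rank-one matrix of trace 1 built on the coefficients of $q$, and that $P/A_U$ is a best approximant, hence equal to $r_*$. So the solution is unique.

Finally, for any $\lambda$, the choice $(u,v)=(q,p)$ shows that the infimum in \eqref{eq:dual} is at most $E^2$. Conversely, \eqref{eq:psd} and the Schwarz inequality give, for all $u\in\poly_n$ and $v\in\poly_m$,
\[
E\|u\|_\nu^2\leq\int(fu-v)u^*\,d\nu\leq\left(\int w^2|fu-v|^2\,d\lambda_\nu\right)^{1/2}\|u\|_\nu.
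\]
So the value $E^2$ is attained when $\lambda$ is proportional to $\lambda_\nu$. This completes the proof of Theorem \ref{thm:convex}.
\end{proof}

\section{Proof of the Corollaries and of Proposition \ref{prop:sharp}}
\label{sec:cor}

Both corollaries use the substitution
\[
s=\frac{z-1}{z+1},\qquad t=\frac{1-x}{1+x}.
\]
It maps $\{|z|\geq1\}\cup\{\infty\}$ onto the closed right half-plane together with $\infty$, and $x\in(-1,1)$ onto $t\in(0,\infty)$. It preserves symmetry and the degree of rational functions. A direct computation gives
\begin{equation}
\label{eq:subst}
\frac t{s+t}-\frac t{1+t}=\frac{1-x^2}{2(z-x)},\qquad \frac1{s+t}=\frac{z+1}{(1+t)(z-x)}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:relax}]
By the first identity in \eqref{eq:subst}, $F(s)$ equals a real constant plus $f_\mu(z)$. Here $\mu$ is $(1-x^2)/2$ times the image of $\sigma$ under $t\mapsto x$. Since $\dist(x,\T)=1-|x|$ and $\sigma$ is finite, $\mu\in\meas(\T)$. We apply Theorems \ref{thm:main}--\ref{thm:convex} with $K=\T$ and $m=n$, in which case additive constants are absorbed by the approximant. Real stable models of order at most $n$ correspond to $\srat_{n,n}$. By \eqref{eq:subst} again, a function of the form \eqref{eq:form} corresponds to one of the form \eqref{eq:relax} whose measure has $n$ atoms.
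\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adi}]
We use the classical link between Zolotarev's ratio problem and relative approximation of the square root; compare \cite{IT}. After scaling, we may assume that $1\notin\Omega$. We minimize the maximum on $\Omega$ of $|b|$, where $b(\xi):=Q(-\xi)/Q(\xi)$ and $Q$ ranges over the non-zero members of $\poly_k$. The choice $Q=(1+\xi)^k$ shows that the infimum is less than 1.

Write $Q(\xi)=Q_0(s)+\xi Q_1(s)$ with $s=\xi^2$, and put $R:=Q_1/Q_0$. Then $R$ is an arbitrary rational function of type $(n,n)$ if $k=2n+1$, and of type $(n-1,n)$ if $k=2n$. We have $b=(1-\xi R)/(1+\xi R)$, so for $0\leq\epsilon<1$
\[
|b|\leq\epsilon\quad\Longleftrightarrow\quad|s|^{1/2}\left|s^{-1/2}-\frac{1-\epsilon^2}{1+\epsilon^2}\,R(s)\right|\leq\frac{2\epsilon}{1+\epsilon^2}.
\]
The problem is thus equivalent to best approximation of $s^{-1/2}$, with weight $|s|^{1/2}$, on the set $\{\xi^2:\xi\in\Omega\}$. This set lies in the closed right half-plane and avoids $0$ and $1$. Its image $K$ in the $z$-plane is therefore compact, symmetric, and disjoint from $\D\cup\{-1,1\}$.

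By the second identity in \eqref{eq:subst},
\[
s^{-1/2}=\frac1\pi\int_0^\infty\frac{t^{-1/2}\,dt}{s+t}=(z+1)f_\mu(z),
\]
where $\mu$ is the image of the finite measure $t^{-1/2}dt/(\pi(1+t))$. If $k=2n$, the approximants become the members of $(z+1)\rat_{n-1,n}$, and we absorb $|z+1|$ into the weight. If $k=2n+1$, they become the members of $\rat_{n,n}$, and $(z+1)f_\mu$ is a constant plus $f_{(1+x)\mu}$. In both cases $N+2=k+1$, so Theorems \ref{thm:main} and \ref{thm:convex} apply. The optimal $b$ is therefore unique and real, and it is obtained from Problem 2.

Let $Q\in\poly_k$ be a real polynomial representing this $b$. If $\deg Q<k$, multiplying $Q$ by $1+\xi$ would decrease the maximum. If $Q$ had a zero in the closed right half-plane, deleting the corresponding real linear or quadratic factor would not increase $|b|$ on $\Omega$, and we would be back in the previous case. So $Q$ is a constant times $\prod_{j=1}^k(s_j+\xi)$ with $\re s_j>0$. Then $Q(\xi)$ and $Q(-\xi)$ are coprime, and $b$ determines the $s_j$.
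\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We may assume that $\im z_0>0$. Choose $\tau\in(0,1)$ with $|z_0|<\tau^2$, and put
\[
\mu:=\delta_\tau+\delta_{-\tau},\qquad\psi(z):=-\tau^2/z,\qquad K:=\{z_0,\bar z_0,\psi(z_0),\psi(\bar z_0)\}.
\]
Then $|\psi(z_0)|>1$, $\im\psi(z_0)>0$, and $\psi(K)=K$. The function $f:=f_\mu=2/(z-\tau^2/z)$ satisfies $f\circ\psi=f$. It takes a value $\alpha+i\beta$, with $\beta\neq0$, at the two points of $K$ in the upper half-plane, and the value $\alpha-i\beta$ at the other two.

On any three points of $K$, a constant approximates $f$ with error at least $|\beta|$. On the other hand, $\alpha+\epsilon\beta z$ has error less than $|\beta|$ on $K$ for small $\epsilon>0$. Hence $E<|\beta|$.

Normalizing the denominators in a minimizing sequence and passing to a limit, we find $u,v\in\poly_1$, with $u\not\equiv0$, such that $|fu-v|\leq E|u|$ on $K$. If $u$ vanished at a point of $K$, so would $v$, and $v/u$ would be a constant with error less than $|\beta|$ at the other three points. So $r:=v/u$ is a best approximant, and it is not constant. Then $r\circ\psi$ is a best approximant as well. It differs from $r$ because $r$ is injective.
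\end{proof}

\end{document}
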